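# Short proofs for the Ungar games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant, Kravitz and Williams characterized the second-player wins of the Ungar game on a large class of intervals in Young's lattice. We prove their theorem, in a form valid for all intervals, by one induction with two cases. The same parity rule gives a short proof of their theorem on Tamari lattices. We also give an elementary proof of their bound for the weak order, with a slightly better constant.

## 1. Introduction

Let $L$ be a finite lattice. An *Ungar move* [DL] sends $x\in L$ to the meet of $\{x\}\cup T$, where $T$ is a set of elements covered by $x$. Let $\operatorname{Ung}(x)$ be the set of possible results, including $x$ itself.

In the *Ungar game* [DKW], two players alternately make nontrivial Ungar moves, and a player who cannot move loses. A position is an *Eeta win* if the second player has a winning strategy from it. The lattice is an Eeta win if its top element is. We write $\mathbf E(L)$ for the set of Eeta wins in $L$.

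For a partition $\lambda$ with $k$ nonzero parts, let
$$\operatorname{path}(\lambda)=\mathrm E^{\lambda_k}\mathrm N\,\mathrm E^{\lambda_{k-1}-\lambda_k}\mathrm N\cdots\mathrm E^{\lambda_1-\lambda_2}\mathrm N .$$
A *block* is a maximal run of equal letters. Let $\delta_n=(n,n-1,\dots,1)$. Our main subject is the following theorem.

**Theorem A** ([DKW, Theorem 1.5]). *Suppose $\mu\subseteq\delta_n$ and $\delta_{n+1}\subseteq\lambda$. The interval $[\mu,\lambda]$ of Young's lattice is an Eeta win if and only if $\operatorname{path}(\lambda)$ has no odd-length block of $\mathrm E$'s immediately followed by an odd-length block of $\mathrm N$'s.*

We also treat the other two headline results of [DKW].

**Theorem B** ([DKW, Theorem 1.10]). *For the Tamari lattices, the series $F(z)=\sum_{n\ge1}|\mathbf E(\mathrm{Tam}_n)|z^n$ is algebraic of degree $4$ and satisfies*
$$z+(-1+3z+z^2)F+(-2+2z+3z^2)F^2+3z^2F^3+z^2F^4=0 .$$
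*Consequently $|\mathbf E(\mathrm{Tam}_n)|\sim\frac{\gamma}{\sqrt\pi}n^{-3/2}\rho^n$, where $\rho\approx2.9051$ and $\gamma\approx1.0424$.*

**Theorem C.** *In the weak order, $|\mathbf E(S_n)|=O(0.955^n\,n!)$.*

In [DKW, Theorem 1.4] the constant is $0.95586$.

### Previous proofs

The original proof of Theorem A first reduces to $\mu=\emptyset$, using a separate theorem on distributive lattices and a strategy-stealing lemma. One implication is then proved by following the boundary path through a move, with the help of transposition. The other is a three-case induction that uses strategy stealing again.

Paltrowitz [P] gave a second proof as part of a much more general result. He showed that the game on a graded poset is determined by the subposets of elements lying below exactly one maximal element. His proof establishes three identities comparing these subposets before and after a move, and constructs a winning move greedily in order of rank. He then reduces to a "skeleton" of the poset and computes the skeletons of Young diagrams.

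Choi and Gan [CG] proved an analogue for shifted staircases by a five-case recursion on binary words. For arbitrary posets, Hashimoto [H] showed that the game is PSPACE-complete.

The only proof of Theorem B that I know is the original one. It uses a product lemma, two further lemmas and nine cases. The original bound for the weak order quotes the asymptotic number of permutations avoiding the consecutive pattern $1324$ (see [EN] for that enumeration).

### What is new

- **Theorem A.** We restate the criterion as a rule about rows. One two-case induction then proves both implications for every $\mu\subseteq\lambda$ and produces a winning move. It needs no reduction to $\mu=\emptyset$, strategy stealing, transposition or auxiliary posets. The idea of deleting one or two top rows comes from one direction of the proof in [DKW]. General intervals can also be handled by [P], so the novelty here is the proof.
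- **Theorem B.** We replace the recursive characterization in [DKW] by a parity rule for forests, which has a half-page proof.
- **Theorem C.** We keep the strategy-stealing step of [DKW] and replace the quoted enumeration by a union bound.

### The method

For Theorems A and B we call certain positions *good* and check the following property.

> $(*)$ Every set $\operatorname{Ung}(x)$ contains a good position. If $x$ is good, then $x$ is the only one.

Given $(*)$, every nontrivial move from a good position leads to a position that is not good. From any position that is not good, some nontrivial move leads to a good one. Since play is finite, the good positions are exactly the Eeta wins. This is Bouton's classical argument for Nim [B].

## 2. Young's lattice

Write $\mu\subseteq\lambda$ with $k$ parts each, allowing zeros, and put $\lambda_{k+1}=0$. We fix $\mu$ and regard $\lambda$ as the position. The *gap* of row $i$ is
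$$g_i(\lambda)=\lambda_i-\max(\lambda_{i+1},\mu_i).$$
Row $i$ ends in a removable box exactly when its gap is positive, and meets are intersections. So an Ungar move shortens any set of rows of positive gap by one box each.

Row $i+1$ is *tied* to row $i$ if $\lambda_{i+1}=\lambda_i>\mu_i$. Going from the top down, call a row *passive* if it is tied to an active row, and *active* otherwise. Call $\lambda$ *good* if **every active row has even gap**.

Let $\lambda^{(j)}$ be the position obtained by deleting the top $j$ rows of both $\lambda$ and $\mu$. The remaining rows keep their gaps, and hence their legal moves. By definition,
$$\lambda\text{ is good}\iff g_1(\lambda)\text{ is even and }
\begin{cases}\lambda^{(2)}\text{ is good}&\text{if row 2 is tied to row 1,}\\ \lambda^{(1)}\text{ is good}&\text{otherwise.}\end{cases}\tag{1}$$

**Theorem 1.** *For all $\mu\subseteq\lambda$, the interval $[\mu,\lambda]$ is an Eeta win if and only if $\lambda$ is good.*

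*Proof.* We prove $(*)$ by induction on $k$. The case $k=0$ is trivial. Below, $\nu$ denotes an element of $\operatorname{Ung}(\lambda)$.

**Case 1: $\lambda_2>\mu_1$ and $\lambda_1\le\lambda_2+1$.** We may take $\nu_1=\nu_2=\lambda_2$ and, by induction, make $\nu^{(2)}$ good. Then $\nu$ is good by (1).

Now suppose that $\lambda$ is good, and let $\nu$ be any good element of $\operatorname{Ung}(\lambda)$. Then $\lambda_1=\lambda_2$, so row 1 cannot be shortened. Row 2 is not shortened either, since that would give $g_1(\nu)=1$. By (1), both $\lambda^{(2)}$ and $\nu^{(2)}$ are good, so they are equal by induction. Thus $\nu=\lambda$.

**Case 2: $\lambda_2\le\mu_1$ or $\lambda_1\ge\lambda_2+2$.** Here no $\nu$ has row 2 tied to row 1. Whatever is done in the lower rows, exactly one legal value of $\nu_1$ makes $g_1(\nu)$ even. Indeed, if $g_1(\lambda)>0$, there are two consecutive legal values. If $g_1(\lambda)=0$, then $\nu_1=\lambda_1=\mu_1$ and $g_1(\nu)=0$.

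By (1), the map $\nu\mapsto\nu^{(1)}$ is therefore a bijection from the good elements of $\operatorname{Ung}(\lambda)$ to those of $\operatorname{Ung}(\lambda^{(1)})$. If $\lambda$ is good, so is $\lambda^{(1)}$. Both parts of $(*)$ follow by induction. ∎

*Proof of Theorem A.* The staircase hypothesis gives $\mu_i\le(\delta_n)_i=(\delta_{n+1})_{i+1}\le\lambda_{i+1}$ for all $i$. It also gives $\mu_i<\lambda_i$ whenever $\lambda_i>0$. Hence $g_i(\lambda)=\lambda_i-\lambda_{i+1}$, and consecutive nonzero rows are tied exactly when they are equal.

A pair of consecutive blocks $\mathrm E^a\mathrm N^b$ corresponds to a maximal group of $b$ equal nonzero rows. From the top down, their gaps are $0,\dots,0,a$, and they are alternately active and passive, starting with active. So the group contains an active row of odd gap exactly when $a$ and $b$ are both odd. Apply Theorem 1. ∎

For example, take $\lambda=(5,4,2,2)$ and $\mu=(3,1)$. Two applications of Case 1 give the winning move to $(4,4,2,2)$.

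## 3. Tamari lattices

### The moves

We use the bracket vectors of Huang and Tamari [HT], viewed as plane forests. Shen [S] also used forests to describe Ungar moves.

Label a plane forest by $1,\dots,n$ in preorder. The subtree rooted at $v$ occupies an interval $I(v)=[v,e(v)]$. The children of $v$ are the vertices whose intervals tile $I(v)\setminus\{v\}$. The vectors $e$ that arise are those satisfying
$$v\le e(v)\le n,\qquad e(u)\le e(v)\ \text{ for all }u\in I(v).$$
Ordered componentwise, they form $\mathrm{Tam}_n$. Componentwise minimum preserves these conditions, so it is the meet. (Listing the vertices in postorder gives the $312$-avoiding permutations used in [DKW]. The inversions are the ancestor–descendant pairs.)

Let $v$ be a non-leaf with last child $c$. To *cut* $v$ is to lower $e(v)$ to $c-1$. This makes $c$, with its subtree, the next sibling of $v$.

Single cuts give exactly the lower covers of $e$. To see this, let $e'<e$, let $v$ be the largest vertex with $e'(v)<e(v)$, and let $c$ be its last child in $e$. Then $e'(c)=e(c)=e(v)>e'(v)$, which forces $e'(v)<c$. So $e'$ lies weakly below the result of cutting $v$. Different cuts give incomparable results, which proves the claim.

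An Ungar move therefore cuts any set $T$ of non-leaves simultaneously. For $v\in T$, the new interval $I'(v)$ is $I(v)$ minus the original subtree of its last child. All other intervals are unchanged. In particular, for every vertex $v$,
$$I'(v)\setminus\{v\}\ \text{ is a union of complete subtrees of the original forest.}\tag{2}$$

### The parity rule

Going down from the roots, call a vertex *passive* if it is the last child of an active vertex, and *active* otherwise. Call a forest *good* if **every active vertex has an even number of children**.

Write $AB$ for the concatenation of forests $A$ and $B$, and $[A]$ for the tree obtained by placing a root above $A$. A forest is good exactly when all its trees are good. By definition, a tree is good exactly when it is a single vertex or has the form
$$[X[Y]],\qquad\text{with $X$ and $Y$ good forests and $X$ having an odd number of trees.}\tag{3}$$

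**Theorem 2.** *The Eeta wins in $\mathrm{Tam}_n$ are the good forests.*

By (3), this is equivalent to [DKW, Propositions 5.2 and 5.3]. The revision of cuts in the proof below is a forest version of the idea behind their Lemma 5.4.

*Proof.* We check the two parts of $(*)$.

**A nontrivial move from a good forest does not give a good forest.** Let $T\ne\emptyset$ be the set of cut vertices.

Suppose $T$ contains an active vertex, and let $v$ be the largest one. Its children other than the last child $c$ are active and larger than $v$, so they are not cut. They are therefore exactly its children after the move, and their number is odd. By (2), the new parent of $v$, if there is one, also has $c$ as a descendant. Since $c$ comes after $I'(v)$, the vertex $v$ is not a last child, and so it is active.

Otherwise, let $v$ be the smallest vertex of $T$. It is the last child of an active vertex $p$. The vertex $p$, its other children, and the last child $c$ of $v$ are all active, so none of them is cut. Thus $p$ keeps its children and gains exactly one more, namely $c$, making an odd number. It is still active, because its activity is determined by the intervals $I(u)$ with $u\le p$, and these are unchanged.

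**Every forest has a possibly trivial move to a good forest.** We use induction on the number of vertices. Different trees move independently and a single vertex is good, so consider a tree $[A[B]]$. Move $A$ to a good forest $A'$.

If $A'$ has an odd number of trees, also move $B$ to a good forest $B'$. The result $[A'[B']]$ is good by (3).

Otherwise, cut the root and move $[B]$ to a good forest $C$. The result is $[A']C$, which is good if $A'$ is empty. If $A'$ is not empty, then $A'=X[Y]$, where $X$ is good and has an odd number of trees. By (2), the vertices of $Y$ form a union of complete subtrees of $A$. By induction, we may revise the cuts at these vertices so that $Y$ becomes good. No other interval changes, and now $[X[Y]]C$ is good by (3). ∎

### Counting

*Proof of Theorem B.* Let $G(z)$ count good trees by number of vertices. Theorem 2 and (3) give
$$F=\frac G{1-G},\qquad G=z+z^2\varphi(G),\qquad\text{where }\ \varphi(w)=\frac w{1-w^2}\cdot\frac1{1-w}.$$
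Substituting $G=F/(1+F)$ shows that $y=F$ is a root of
$$z^2y(1+y)^3+z(1+y)(1+2y)-y(1+2y),$$
which expands to the stated polynomial. As a quadratic in $z$, it has no common factor in its coefficients, and its discriminant has a simple zero at $y=-\tfrac12$. So it is irreducible, and $F$ has degree $4$.

As in [DKW], the asymptotics follow from standard singularity analysis. Put $H(z,w)=z+z^2\varphi(w)$. This function has nonnegative coefficients, is nonlinear in $w$, is analytic for $|w|<1$, and vanishes at $z=0$.

The expression $s-\varphi'(s)^{-1/2}-\varphi(s)/\varphi'(s)$ equals $-1$ at $s=0$ and tends to $1$ as $s\to1$. Take a zero $s\in(0,1)$ and put $r=\varphi'(s)^{-1/2}$. Then $H(r,s)=s$ and $H_w(r,s)=1$. Also, $G=z+z^3+z^4+\cdots$ is aperiodic. Under these hypotheses, [FS, Theorem VII.3] says that $r$ is the unique dominant singularity of $G$, and that
$$G(z)=s-\kappa\sqrt{1-z/r}+O(1-z/r),\qquad \kappa=\sqrt{2rH_z(r,s)/H_{ww}(r,s)}.$$
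Since $|G|\le s<1$ on $|z|\le r$, the series $F=G/(1-G)$ has an expansion of the same type, with $\kappa$ replaced by $\kappa/(1-s)^2$. This gives the stated asymptotics with
$$\rho=\frac1r,\qquad\gamma=\frac{\kappa}{2(1-s)^2}.$$
Numerically, $r\approx0.34422$ and $s\approx0.5270$. ∎

In [DKW], polynomials satisfied by $\rho$ and $\gamma$ are obtained from the same quartic by computer algebra. We do not repeat that elimination.

## 4. The weak order

In $S_n$, an Ungar move reverses some disjoint consecutive decreasing subsequences [DL]. Call a string of consecutive entries a *bump* if its relative order is $1324$ or $14325$.

*Proof of Theorem C.* First, an Eeta win has no bump. This step is the argument of [DKW]. If $w$ has a bump, reverse its interior to obtain $v$. The whole string is increasing in $v$, so any move from $v$ can be combined with that reversal into one nontrivial move from $w$. The set $\operatorname{Ung}(v)$ contains an Eeta win, either $v$ itself or the result of a winning move. Hence $w$ is not an Eeta win.

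Let $p_n$ be the probability that $n$ independent uniform entries from $[0,1]$ contain no bump. Then $|\mathbf E(S_n)|\le p_n\,n!$, and $q_n=p_{n-1}-p_n$ is the probability that the first bump ends at position $n$.

For $n\ge5$, let $D_n$ be the event that, for some $k\in\{4,5\}$, the last $k$ entries form a bump and the first $n-k$ contain none. The two values of $k$ exclude each other, so
$$\frac{p_{n-4}}{20}\le\Pr(D_n)=\frac{p_{n-4}}{24}+\frac{p_{n-5}}{120}\le\frac{p_{n-5}}{20}.$$

We have $p_n\ge0.9\,p_{n-1}$ for all $n$. This is clear for $n\le4$. For $n\ge 5$, induction gives
$$q_n\le\Pr(D_n)\le 0.9^{-4}\,p_{n-1}/20<p_{n-1}/10 .$$

Now let $n\ge9$. If $D_n$ occurs but the first bump ends before $n$, then that bump overlaps the final one. A bump consists of an ascent, one or two descents, and an ascent. The two bumps therefore share one or two entries. Let their lengths be $k$ and $l$.

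If they share one entry, the relative order of their union is determined. If they share two, it is determined up to interleaving the $k-3$ and $l-3$ values lying between the shared values. So the probability of ending in such a pair of bumps is at most
$$\sum_{k,l\in\{4,5\}}\left(\frac1{(k+l-1)!}+\frac{\binom{k+l-6}{k-3}}{(k+l-2)!}\right)=\frac2{6!}+\frac7{7!}+\frac8{8!}+\frac1{9!}<\frac1{200}.$$
This event depends only on the last nine entries, while $D_n$ requires the first $n-9$ entries to contain no bump. Since $p_{n-9}\le0.9^{-5}p_{n-4}<2p_{n-4}$, we obtain
$$q_n\ge\frac{p_{n-4}}{20}-\frac{p_{n-9}}{200}\ge\frac{p_{n-4}}{25}.$$
In particular, $p_n\le0.96\,p_{n-1}$ for $n\ge9$. For $n\ge12$ this gives $p_{n-4}\ge0.96^{-3}p_{n-1}$, and hence
$$p_n\le\left(1-\frac1{25\cdot0.96^3}\right)p_{n-1}<0.955\,p_{n-1}.\qquad∎$$

## References

[B] C. L. Bouton, *Nim, a game with a complete mathematical theory*, Ann. of Math. 3 (1901), 35–39.

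[CG] Y. Choi and K. Gan, *Ungar games on the Young–Fibonacci and the shifted staircase lattices*, arXiv:2406.10927.

[DKW] C. Defant, N. Kravitz and N. Williams, *The Ungar games*, arXiv:2302.06552.

[DL] C. Defant and R. Li, *Ungarian Markov chains*, Electron. J. Probab. 28 (2023), article 163.

[EN] S. Elizalde and M. Noy, *Clusters, generating functions and asymptotics for consecutive patterns in permutations*, arXiv:1210.6061.

[FS] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[H] K. Hashimoto, *The computational complexity of the Ungar games on distributive lattices*, arXiv:2610.11017.

[HT] S. Huang and D. Tamari, *Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law*, J. Combin. Theory Ser. A 13 (1972), 7–13.

[P] J. Paltrowitz, *The Ungar games on graded posets*, arXiv:2509.02959.

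[S] E. Shen, *Tighter bounds on the expected absorbing time of Ungarian Markov chains*, arXiv:2405.11728.
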